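\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Convolution powers in $L_1$]{On convolution powers with bounded angular ratio in the space of integrable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37A30, 42B25, 60G51}
\keywords{convolution powers, weak type maximal inequality, L\'evy processes}

\begin{abstract}
Convolution powers of a probability measure on the integers are studied in $L_1$. A centered measure with bounded angular ratio is constructed whose powers satisfy no weak type $(1,1)$ maximal inequality and, in every aperiodic dynamical system, diverge almost everywhere on some integrable function. Thus the theorem of Bellow, Jones and Rosenblatt does not extend to $p=1$. Any prescribed moment below the second can be kept finite. The weak type inequality is proved under an additional scaling condition, with no smoothness of the Fourier transform.
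\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A\geq 1$, and let $\mathfrak{B}^{A}$ consist of the probability measures $\mu$ on $\Z$ whose Fourier transform $\hat\mu(\xi)=\sum_k\mu(k)e^{-ik\xi}$ satisfies
\begin{equation}\label{bar}
|\hat\mu(\xi)|<1,\qquad |1-\hat\mu(\xi)|\leq A\left(1-|\hat\mu(\xi)|\right),\qquad 0<|\xi|\leq\pi .
\end{equation}
Such a measure is said to be strictly aperiodic with bounded angular ratio. For an invertible measure preserving transformation $\tau$ of a standard probability space $\Omega$, put
\[
T_\mu F=\sum_{k\in\Z}\mu(k)\,F\circ\tau^{-k}.
\]
Then $T_\mu^n$ is the average whose weights are the convolution power $\mu^n$. Our subject is the almost everywhere convergence of $T_\mu^nF$ for $F\in L_1(\Omega)$, and the inequality that governs it:
\begin{equation}\label{weak}
\#\Big\{x\in\Z:\sup_{n\geq0}|\mu^n\ast f(x)|>\lambda\Big\}\leq\frac{C}{\lambda}\,|f|_{l_1},\qquad f\in l_1(\Z),\ \lambda>0 .
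\end{equation}

For $p>1$ the answer is known. Bellow, Jones and Rosenblatt \cite{bjr} proved that (\ref{bar}) gives a.e.\ convergence for all $F\in L_p$. By Losert \cite{lo}, convergence fails even for indicator functions if a strictly aperiodic $\mu$ has unbounded angular ratio. Whether (\ref{bar}) suffices for $p=1$ has remained open since \cite{bjr}.

The answer is positive for several subclasses. In \cite{re}, centered measures with a moment of high enough order were treated. In \cite{bc}, (\ref{weak}) was obtained for all centered strictly aperiodic measures of finite variance. Some measures of infinite variance are covered in \cite{we} and \cite{cu}, under hypotheses on the derivatives of $\hat\mu$ or complete monotonicity of $\mu$. The known negative results concern other operators: a self-adjoint Markov operator in Ornstein \cite{or}, and spherical averages on the free group in Tao \cite{ta}. Both constructions modify the dynamics on one part of the space at a time, which cannot be done for a random walk on $\Z$.

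We show that (\ref{bar}) does not suffice. For every $A>1$ there is a centered $\mu\in\mathfrak{B}^A$ for which both (\ref{weak}) and a.e.\ convergence in $L_1$ fail. It can have any prescribed moment below the second, so the moment assumption of \cite{bc} is optimal. The same construction gives a L\'evy semigroup on $\R$, with symbol in an arbitrarily thin sector, that does not converge a.e.\ to some integrable initial value. In the positive direction, we prove (\ref{weak}) for every $\mu\in\mathfrak{B}^A$ that satisfies the scaling assumption \textbf{S} below.

The positive result uses a device of Mikulevi\v{c}ius and Phonsom \cite{mp}. To handle L\'evy operators with nonsmooth symbols, they split the L\'evy measure at each scale into a part that is under control and a remainder. The process splits into independent summands, and the remainder enters only as a probability kernel with a moment bound. This passes upper bounds from the controlled part to the whole walk, which yields a H\"ormander condition as in \cite{mp}. A similar splitting passes lower bounds, which reduces the counterexample to a problem at a single scale.

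At a single scale we follow the recursion of Ornstein, in the form given by Tao \cite{ta}. The new point is how to carry it out with translation invariant dynamics. We let an increasing process drive the clocks of many faster processes, so that its position selects which of them is active (Lemma \ref{switch}). The tools for this are standard: multivariate subordination \cite{bps}, and the Sibuya distribution, whose role in this subject is explained in \cite{du}.

Section 2 contains the statements and an example. The single scale construction occupies Section 3. The counterexamples are assembled in Section 4, and the positive result is proved in Section 5.

\section{Notation and main results}

\subsection{Notation}

For a finite measure $\nu$ on a lattice $\Z^D$, let $Z^\nu_t$, $t\geq0$, be the compound Poisson process with L\'evy measure $\nu$. Its symbol and semigroup are
\[
\psi^\nu(\xi)=\sum_k\nu(k)\big(1-e^{-ik\cdot\xi}\big),\qquad P^\nu_tf(x)=\E f(x-Z^\nu_t).
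\]
Thus $\E e^{-i\xi\cdot Z_t^\nu}=e^{-t\psi^\nu(\xi)}$, and $P^\nu_t$ preserves $\sum_xf(x)$. For $\theta>0$ let
\[
\Gamma_\theta=\{z\in\mathbf{C}:|\im z|\leq\theta\re z\}.
\]
This is a closed convex cone. We write $\psi\in\Gamma_\theta$ if all values of $\psi$ lie in it.

The cardinality of a finite set $B$ is $|B|$, and $\PP_B$ is the uniform probability on $B$. The mean value of a periodic function and the density of a periodic set are taken over one period. We set $\mu^0=\delta_0$.

\subsection{Main results}

\begin{theorem}\label{t1}
Let $A>1$, and let $W:\{0,1,\dots\}\to[0,\infty)$ satisfy $W(k)=o(k^2)$ as $k\to\infty$. There is $\mu\in\mathfrak{B}^A$ with
\[
\sum_k\big(|k|+W(|k|)\big)\mu(k)<\infty,\qquad\sum_kk\mu(k)=0,
\]
and the following properties.

(i) The inequality (\ref{weak}) holds with no constant $C$.

(ii) For every aperiodic $(\Omega,\tau)$ there is a nonnegative $F\in L_1(\Omega)$ such that $\limsup_nT_\mu^nF=\infty$ a.e.
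\end{theorem}

The next theorem is the counterpart for small times. The function $\E g(x-Z_t)$ in it is the semigroup solution of the integro-differential Cauchy problem with initial value $g$.

\begin{theorem}\label{t2}
Let $\sigma\in(0,2)$ and $\theta>0$. There is a L\'evy process $Z$ on $\R$ with symbol
\[
\psi(\xi)=\int_{|y|\leq1}\big(1-e^{-i\xi y}-i\xi y\big)\nu(dy)\in\Gamma_\theta,
\qquad \inf\Big\{s:\int_{|y|\leq1}|y|^sd\nu<\infty\Big\}=\sigma,
\]
and there are a nonnegative $g\in L_1(\R)$ and a sequence $s_n\to0$, such that
\[
\limsup_n\E g(x-Z_{s_n})=\infty\quad\text{for a.e. }x\in\R.
\]
\end{theorem}

For the positive result, put $h(R)=\sum_k\mu(k)\min(1,k^2/R^2)$, $R>0$.

\smallskip
\textbf{S.} \emph{There are $\beta\in(0,1]$ and $C_0\geq1$ such that}
\[
h(\lambda R)\leq C_0\lambda^{-\beta}h(R),\qquad\lambda,R\geq1 .
\]

\begin{theorem}\label{t3}
Let $\mu\in\mathfrak{B}^A$ satisfy \textbf{S}. Then (\ref{weak}) holds with $C=C(\mu)$, and $T_\mu^nF$ converges a.e.\ for every $(\Omega,\tau)$ and $F\in L_1(\Omega)$.
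\end{theorem}

\begin{remark}
The class $\mathfrak{B}^1$ consists of the strictly aperiodic symmetric measures with $\hat\mu\geq0$. Theorem \ref{t1} covers every larger class $\mathfrak{B}^A$. We do not decide whether (\ref{weak}) can fail for an exactly symmetric $\mu$, because Lemma \ref{switch} needs an increasing process. That case is related to the dependence on the dimension $d$ of the weak type constant of the heat maximal function, for which \cite{ss} gives $O(\log d)$.
\end{remark}

\subsection{Example}

If $\mu$ has finite variance, then $R^2h(R)$ lies between two positive constants for $R\geq1$, so \textbf{S} holds. Theorem \ref{t3} therefore contains the result of \cite{bc} quoted above.

For a rough example, let $0<s<1$ and
\[
\mu=\tfrac12\delta_0+\tfrac14(1-2^{-s})\sum_{j\geq0}2^{-js}\big(\delta_{2^j}+\delta_{-2^j}\big).
\]
Then $\mu\in\mathfrak{B}^1$ and $h(R)$ is comparable to $R^{-s}$ for $R\geq1$, so Theorem \ref{t3} applies. Here $\hat\mu$ is a nowhere differentiable Weierstrass function.

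\section{Construction at a single scale}

The aim of this section is the following statement.

\begin{proposition}\label{p1}
Let $\theta>0$ and $\eps\in(0,1)$. There exist
\begin{itemize}
\item a finitely supported probability measure $\nu$ on $\Z\setminus\{0\}$ with zero mean and $\psi^\nu\in\Gamma_\theta$,
\item integers $M,N\geq1$ and a finite set $\mathcal{T}\subset(0,\infty)$,
\item an $M$-periodic function $f\geq0$ on $\Z$ with mean value $\eps$, and an $M$-periodic set $E\subset\Z$ of density at least $1-\eps$,
\end{itemize}
such that
\begin{equation}\label{block}
\max_{t\in\mathcal{T}}\E\big[f(x-Z_t^\nu);\,|Z_t^\nu|\leq N\big]>1,\qquad x\in E .
\end{equation}
\end{proposition}

\subsection{Models and pulses}

Fix $\theta>0$. We first work on lattices of arbitrary dimension.

\begin{definition}
A model is a pair $(\nu,B)$, where $\nu$ is a finite measure on some $\Z^D$ with $\psi^\nu\in\Gamma_\theta$, and $B=\prod_{j=1}^D\{0,\dots,L_j-1\}$ is a box. Let $T\geq1$ and $\eps\in(0,1)$. A $(T,\eps)$-pulse of the model is a function
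\[
u(t,x)=P^\nu_{t+T}f(x),\qquad t\geq-T,\ x\in\Z^D,
\]
where $f\geq0$ and $\sum_xf(x)=|B|$, such that
\begin{equation}\label{relax}
\PP_B\Big(\inf_{1\leq t\leq T}u(t,\cdot)<1-\eps\Big)\leq\eps .
\end{equation}
Its height is $u^\ast(x)=\sup_{|t|\leq1}u(t,x)$.
\end{definition}

So a pulse is prepared in the distant past, is observed for $|t|\leq1$, and is nearly flat afterwards. For $p,q\geq0$ let
\[
V(p,q)=\inf_{T,\eps}\ \sup\ \PP_B\big(pu^\ast>1\text{ or }qv^\ast>1\big).
\]
The supremum is over all models and all pairs $u,v$ of $(T,\eps)$-pulses of the same model. The function $V$ is symmetric and nondecreasing in each variable. The choice $\nu=0$, $f=1_B$ gives $V(p,0)=1$ for $p>1$. Hence
\[
\alpha:=\inf\{p:V(p,0)=1\}\leq1,
\]
and
\begin{equation}\label{axes}
V(p,q)=1\quad\text{if }\max(p,q)>\alpha .
\end{equation}

\begin{proposition}\label{p2}
We have $\alpha=0$.
\end{proposition}

Four lemmas prepare the proofs of Propositions \ref{p1} and \ref{p2}.

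\subsection{Auxiliary results}

\subsubsection{An increasing process}

Fix $\kappa\in(0,1)$ with $\tan(\kappa\pi/2)\leq\theta$. The coefficients in $1-(1-z)^\kappa=\sum_{k\geq1}b_kz^k$, $|z|\leq1$, are positive and sum to $1$. For $r>0$ and $n\geq1$, let $X=X^{r,n}$ be the process on $\Z^n$ with independent coordinates, each compound Poisson with L\'evy measure $r2^{-\kappa}\sum_kb_k\delta_k$. The coordinates are nondecreasing, and
\begin{equation}\label{phi}
\E e^{-zX_t^j}=e^{-t\phi(z)},\qquad\phi(z)=r\Big(\frac{1-e^{-z}}{2}\Big)^{\kappa},\qquad\re z\geq0 .
\end{equation}
Since $\re(1-e^{-z})\geq0$, we have $\phi(z)\in\Gamma_\theta$. Also $\phi(i\pi)=r$.

\begin{lemma}\label{sub}
Let $y$ run over a finite set. Let $Z^y$ be compound Poisson processes on lattices with symbols $\psi_y\in\Gamma_\theta$, independent of each other and of $X$. Let $\lambda>0$ and $d_y\in[0,\infty)^n$. Then
\begin{equation}\label{joint}
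Z_t=\Big(X_t,\big(Z^y_{\lambda t+d_y\cdot X_t}\big)_y\Big)
\end{equation}
is a compound Poisson process with symbol in $\Gamma_\theta$.
\end{lemma}

\begin{proof}
The clocks $\lambda t+d_y\cdot X_t$ are increasing. Given $X$, the increments of $Z$ over disjoint time intervals are independent. The conditional law of each depends only on the length of the interval and on the increment of $X$ over it. So $Z$ is a L\'evy process on a lattice, that is, a compound Poisson process. Conditioning on $X$ and using (\ref{phi}), we find that its symbol at $(\xi,(\eta_y)_y)$ is
\[
\lambda\sum_y\psi_y(\eta_y)+\sum_{j=1}^n\phi\Big(i\xi_j+\sum_yd_{y,j}\psi_y(\eta_y)\Big).
\]
The arguments of $\phi$ have nonnegative real part, so every term lies in $\Gamma_\theta$.
\end{proof}

For $a\in\R$ put
\[
H_a(x)=H_a^n(x)=\prod_{j=1}^n\Big(1+\frac{a}{\sqrt n}(-1)^{x_j}\Big),\qquad x\in\Z^n .
\]
We write $\E_n$ for the average over the $2^n$ choices of parities of $x$. It equals the average over any cube of even side. Clearly
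\begin{equation}\label{mom}
\E_nH_a=1,\qquad\E_nH_aH_b=(1+ab/n)^n .
\end{equation}

\begin{lemma}\label{slow}
Let $T\geq1$ and $\delta\in(0,1)$. There are $r>0$, $n\geq4e^{2rT}$, $t_0\in(0,1]$, a cube $B_0=\{0,\dots,L-1\}^n$ of even side, and $B'\subset B_0$ with $\PP_{B_0}(B')\geq1-2\delta$, for which the following holds. For $|a|\leq1$ let
\[
S_a(t,x)=\E\big(1_{B_0}H_{ae^{rT}}\big)(x-X_{t+T}),\qquad t\geq-T .
\]
Then $S_a(-T,\cdot)$ is nonnegative and has sum $|B_0|$, and for $x\in B'$,
\begin{align}
S_a(t,x)&\geq(1-\delta)^2H_a(x),&&|t|\leq t_0,\label{s1}\\
S_a(t,x)&\geq(1-\delta)^2,&&1\leq t\leq T.\label{s2}
\end{align}
\end{lemma}

\begin{proof}
Choose $r$ with $(e^r-1)^{-1}\leq\delta^2$, and then $n\geq4e^{2rT}$. For $t\geq-T$ we have $2^{-n}\leq H_{ae^{-rt}}\leq2^n$. With (\ref{mom}), this gives the claims about $S_a(-T,\cdot)$.

Since $\E(-1)^{X^j_s}=e^{-rs}$ and the coordinates are independent,
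\[
\E H_{ae^{rT}}(x-X_{t+T})=H_{ae^{-rt}}(x).
\]
Choose $L_0$ with $\PP(\max_jX^j_{2T}>L_0)\leq\delta4^{-n}$. Take $L$ even and so large that
\[
B_1=\{x\in B_0:\min_jx_j\geq L_0\}
\]
has probability at least $1-\delta$. Let $x\in B_1$ and $|t|\leq T$. As $X$ is nondecreasing, $x-X_{t+T}$ lies outside $B_0$ with probability at most $\delta4^{-n}$. Hence
\begin{equation}\label{s3}
S_a(t,x)\geq H_{ae^{-rt}}(x)-\delta2^{-n}\geq(1-\delta)H_{ae^{-rt}}(x).
\end{equation}
By uniform continuity, there is $t_0\in(0,1]$ such that $H_{ae^{-rt}}\geq(1-\delta)H_a$ for $|t|\leq t_0$, $|a|\leq1$. This proves (\ref{s1}) on $B_1$.

Expand $H_a=1+\sum_{k=1}^na^ke_k$. Then $\E_ne_k^2=\binom nkn^{-k}\leq1$. For $t\geq1$ and $|a|\leq1$,
\[
|H_{ae^{-rt}}-1|\leq\Xi:=\sum_{k=1}^ne^{-rk}|e_k|,\qquad\E_n\Xi\leq\delta^2 .
\]
So $B'=B_1\cap\{\Xi\leq\delta\}$ has probability at least $1-2\delta$, and (\ref{s3}) gives (\ref{s2}) on $B'$.
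\end{proof}

\subsubsection{Switching between models}

The next lemma is the main step. It lets us multiply two pulses by $H_a(x)$ and $H_b(x)$, and choose the pulses after $x$ is known.

\begin{lemma}\label{switch}
Let $p,q>0$, $|a|,|b|<1$ and $\rho\in(0,1)$. Then
\begin{equation}\label{sw}
V(p,q)\geq\inf_{n\geq1}\E_nV\big(\rho pH^n_a,\rho qH^n_b\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $T$ and $\eps$, and let $0<3\delta\leq\min(\eps,1-\rho)$. Take $r,n,t_0,B_0,B'$ from Lemma \ref{slow}.

\emph{Clocks.} Put
\[
\ell=6nL^2,\qquad\lambda=(\ell+1)/t_0,\qquad T'=\lambda T+\ell,\qquad\eps'=\delta/|B_0| .
\]
For $y\in B_0$ define
\[
d_y=4(L-y_1,\dots,L-y_n),\qquad c_y(t,x)=\lambda t+d_y\cdot x+2|y|^2 .
\]
The vectors $d_y$ have positive entries, and for $x,y\in B_0$,
\begin{equation}\label{clock}
0\leq c_y(0,x)\leq\ell,\qquad c_y(t,x)-c_x(t,x)=2|x-y|^2 .
\end{equation}
In particular $|c_y(t,x)|\leq T'$ when $|t|\leq T$.

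\emph{The model.} For each $y\in B_0$ choose a model $(\nu_y,B^y)$ and $(T',\eps')$-pulses $u_y,v_y$ of it such that
\begin{equation}\label{opt}
\begin{split}
&\PP_{B^y}\big(\rho pH_a(y)u_y^\ast>1\text{ or }\rho qH_b(y)v_y^\ast>1\big)\\
&\qquad\geq V\big(\rho pH_a(y),\rho qH_b(y)\big)-\delta .
\end{split}
\end{equation}
Let $\nu$ be the L\'evy measure of the process (\ref{joint}) with $Z^y=Z^{\nu_y}$, and let $B=B_0\times\prod_yB^y$. By Lemma \ref{sub}, $(\nu,B)$ is a model. We write the points of its lattice as $(x,z)$, where $z=(z_y)_y$.

\emph{The pulses.} Set
\[
f(x,z)=S_a(-T,x)\prod_{y\in B_0}u_y\big(c_y(-T,x),z_y\big)\quad\text{if }x\in B_0,
\]
and $f(x,z)=0$ otherwise. At every time, $u_y$ has sum $|B^y|$. Hence $f$ has sum $|B|$. Let $u(t,\cdot)=P^\nu_{t+T}f$.

To compute $u$, condition on $X_{t+T}=k$, where $x-k\in B_0$. The $y$-th factor is then evolved, independently of the others, for the time $\lambda(t+T)+d_y\cdot k$. The resulting time argument
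\[
c_y(-T,x-k)+\lambda(t+T)+d_y\cdot k=c_y(t,x)
\]
does not depend on $k$. Therefore
\begin{equation}\label{prod}
u(t,x,z)=S_a(t,x)\prod_{y\in B_0}u_y\big(c_y(t,x),z_y\big),\qquad x\in B_0,\ |t|\leq T .
\end{equation}
Define $v$ in the same way from $S_b$ and the $v_y$.

Let $G_u$ be the event that $u_y(s,z_y)\geq1-\eps'$ for all $y$ and all $s\in[1,T']$. Define $G_v$ likewise. By (\ref{relax}), each has probability at least $1-\delta$. Note also that $(1-\eps')^{|B_0|}\geq1-\delta$.

If $1\leq t\leq T$, all the clocks $c_y(t,x)$ lie in $[1,T']$. By (\ref{s2}) and (\ref{prod}), we then have $u\geq(1-\delta)^3\geq1-\eps$ on $\{x\in B'\}\cap G_u$. This event has probability at least $1-3\delta$. So $u$ is a $(T,\eps)$-pulse, and the same holds for $v$.

\emph{The heights.} Let $x\in B'$ and $|s|\leq1$, and put $t=(s-c_x(0,x))/\lambda$. By (\ref{clock}),
\[
|t|\leq t_0,\qquad c_x(t,x)=s,\qquad 1\leq c_y(t,x)\leq T'\quad\text{for }y\neq x .
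\]
Hence (\ref{s1}) and (\ref{prod}) give, on $G_u\cap G_v$,
\[
u^\ast(x,z)\geq(1-\delta)^3H_a(x)u_x^\ast(z_x),\qquad v^\ast(x,z)\geq(1-\delta)^3H_b(x)v_x^\ast(z_x).
\]
Since $(1-\delta)^3\geq\rho$, averaging (\ref{opt}) over $y=x\in B_0$ yields
\[
\PP_B(pu^\ast>1\text{ or }qv^\ast>1)\geq\E_nV(\rho pH_a,\rho qH_b)-5\delta .
\]
Bound the first term on the right from below by the infimum in (\ref{sw}), and let $\delta\to0$. As $T$ and $\eps$ were arbitrary, (\ref{sw}) follows.
\end{proof}

If $pa+qb=0$, the step $(p,q)\mapsto(pH_a,qH_b)$ moves weight between the two pulses and preserves the sum to first order. This leads to an improvement of (\ref{axes}).

\begin{lemma}\label{sum}
If $p,q>0$ and $p+q>\alpha$, then $V(p,q)=1$.
\end{lemma}

\begin{proof}
Suppose that $p_0,q_0>0$, $m=p_0+q_0>\alpha$ and $V(p_0,q_0)<1$. Put $d=(m-\alpha)/2$, and choose $c>0$ with $V(p_0,q_0)+cp_0q_0<1$. Let
\[
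Q(p,q)=d^{-2}(p+q-m)^2+cpq,\qquad I=\inf_{p,q>0}(V+Q)<1 .
\]
Consider any point with $(V+Q)(p,q)<1$. By (\ref{axes}), $p,q\leq\alpha\leq1$. Also $p+q>m-d=\alpha+d$, so $p,q\geq d$.

Let $0<\gamma\leq1/2$, $a=\gamma q$ and $b=-\gamma p$, so that $pa+qb=0$. We have $|(1+s/n)^n-1-s|\leq s^2$ for $|s|\leq1$. Hence (\ref{mom}) gives, for every $n$,
\begin{align*}
\E_n(pH_a+qH_b-m)^2&\leq(p+q-m)^2+4\gamma^4,\\
\E_n(pH_a\,qH_b)&\leq pq-\gamma^2d^4+\gamma^4 .
\end{align*}
Fix $\gamma$ so small that $3\eta:=cd^4\gamma^2-(4d^{-2}+c)\gamma^4>0$. The second moments of $H_a$ and $H_b$ are at most $e$. So there is $\rho<1$, independent of $n$ and of the point $(p,q)$, with
\[
\E_nQ(\rho pH_a,\rho qH_b)\leq Q(p,q)-2\eta .
\]
Since $H_a,H_b>0$ and $V\geq I-Q$, Lemma \ref{switch} gives $V(p,q)\geq I-Q(p,q)+2\eta$. Thus $V+Q\geq I+2\eta$ wherever $V+Q<1$. This contradicts the definition of $I$.
\end{proof}

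\subsection{Proof of Proposition \ref{p2}}

This step is the recursion of \cite{or} and \cite{ta}: the mass left by an early pulse supports a later one.

Suppose $\alpha>0$. At $p=\alpha/2$ we have $2p-p^2<\alpha$. So we can fix $p\in(\alpha/2,1)$ and $p'$ with
\[
2p-p^2<p'<\alpha .
\]
Let $T$ and $\eps$ be given. Take $\delta\in(0,\eps/2]$ so small that $q=p\,(1-p(1-\delta))$ satisfies $p+q\leq p'$. By Lemma \ref{sum}, some model $(\nu,B)$ has $(2T+1,\delta)$-pulses $u,v$ with
\[
\PP_B(pu^\ast>1\text{ or }pv^\ast>1)\geq1-\delta .
\]
Then
\[
w(t,x)=\frac{p\,u(2t+1,x)+q\,v(2t-1,x)}{p+q},\qquad t\geq-T,
\]
is a $(T,\eps)$-pulse of the model $(2\nu,B)$.

If $pu^\ast(x)>1$, the times $t\in[-1,0]$ give $(p+q)w^\ast(x)>1$. If $pv^\ast(x)>1$ and $u(\cdot,x)\geq1-\delta$ on $[1,3]$, the times $t\in[0,1]$ give
\[
(p+q)w^\ast(x)>p(1-\delta)+q/p=1 .
\]
Hence $\PP_B(p'w^\ast>1)\geq1-2\delta$. Since $\delta$ can be arbitrarily small, $V(p',0)=1$. This contradicts $p'<\alpha$. \qed

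\subsection{Proof of Proposition \ref{p1}}

Apply Proposition \ref{p2} with $\theta/2$ in place of $\theta$. We get a model $(\tilde\nu,B)$ and $\tilde f\geq0$ with sum $|B|$, such that
\[
\tilde E=\Big\{x\in B:\eps\sup_{1\leq t\leq3}P_t^{\tilde\nu}\tilde f(x)>1\Big\}
\]
has at least $(1-\eps)|B|$ points.

Let $M=|B|=L_1\cdots L_D$. The homomorphism
\[
J:\Z^D\to\Z/M\Z,\qquad Jx=x_1+L_1x_2+L_1L_2x_3+\cdots,
\]
is a bijection on $B$. Let $f(j)=\eps\sum_{Jx=j}\tilde f(x)$ and $E=J\tilde E$, both regarded as periodic objects on $\Z$. Then $f$ has mean value $\eps$, and $E$ has density at least $1-\eps$.

Let $\nu_0$ be the image of $\tilde\nu$ under $J$, placed on $\{0,\dots,M-1\}$. Since $f\circ J\geq\eps\tilde f$,
\begin{equation}\label{per}
\sup_{1\leq t\leq3}P^{\nu_0}_tf>1\quad\text{on }E .
\end{equation}
At the points $\xi_j=2\pi j/M$, the values of $\psi^{\nu_0}$ are values of $\psi^{\tilde\nu}$, so they lie in $\Gamma_{\theta/2}$.

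It remains to correct the mean and the other frequencies. Adding jumps of size $\pm M$ changes neither (\ref{per}) nor the symbol at the $\xi_j$. The measure
\[
\nu_1=\nu_0+M^{-1}\Big(\sum_kk\nu_0(k)\Big)\delta_{-M}
\]
has zero mean. We claim that for some $C>0$,
\begin{equation}\label{rep}
|\im\psi^{\nu_1}(\xi)|\leq\theta\re\psi^{\nu_1}(\xi)+C(1-\cos M\xi),\qquad\xi\in\R .
\end{equation}
By compactness, it is enough to check this near each $\xi_j$. If $\re\psi^{\nu_1}(\xi_j)>0$, it follows from continuity. Otherwise $e^{-ik\xi_j}=1$ on the support of $\nu_1$. Then $\psi^{\nu_1}(\xi_j+\eta)=\psi^{\nu_1}(\eta)=O(\eta^2)$, because the mean is zero. This proves (\ref{rep}).

By (\ref{rep}), the symbol of $\nu_1+\frac{C}{2\theta}(\delta_M+\delta_{-M})$ lies in $\Gamma_\theta$. Remove the atom of this measure at $0$ and normalize it to a probability measure $\nu$. This only rescales time. Finally, $E$ consists of finitely many residue classes. So (\ref{per}) and monotone convergence give (\ref{block}) with a finite $\mathcal{T}$ and a finite $N$. \qed

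\section{Proof of Theorems \ref{t1} and \ref{t2}}

\subsection{Auxiliary results}

For $k\geq1$ let $\nu_k,M_k,N_k,\mathcal{T}_k,f_k,E_k$ be given by Proposition \ref{p1} with $\eps=\eps_k=4^{-k}$. Put $t_k=\max\mathcal{T}_k$ and $v_k=\sum_jj^2\nu_k(j)$. Let $Z^k$ be independent processes with L\'evy measures $\nu_k$. Given $R_k>0$, define
\begin{align*}
g_k(x)&=f_k(\lfloor x/R_k\rfloor),\\
D_k&=\{x\in\R:\lfloor x/R_k\rfloor\in E_k,\ \eps_k\leq x/R_k-\lfloor x/R_k\rfloor<1-\eps_k\}.
\end{align*}
Both have period $M_kR_k$. The mean value of $g_k$ is $\eps_k$, and the density of $D_k$ is at least $1-3\eps_k$. The same is true of their restrictions to $\Z$ if $\eps_kR_k$ is an integer.

The next lemma resembles the splitting of \cite{mp}, but gives a lower bound.

\begin{lemma}\label{split}
Let $r_k>0$ and $Z_t=R_kZ^k_{r_kt}+Y_t'+Y_t''$ with independent summands. Assume that $\E|Y_t'|^2\leq vt$, that $Y''$ is compound Poisson with jump rate $m$, and that
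\[
vt_k/r_k\leq(\eps_kR_k)^2/4,\qquad mt_k/r_k\leq1/4 .
\]
Then
\[
\max_{t\in\mathcal{T}_k/r_k}\E\big[g_k(x-Z_t);\,|Z_t|\leq(N_k+1)R_k\big]>1/2,\qquad x\in D_k .
\]
\end{lemma}

\begin{proof}
Let $t\leq t_k/r_k$. By the Chebyshev inequality, the event $\{|Y'_t|\leq\eps_kR_k,\ Y''_t=0\}$ has probability at least $1/2$. It is independent of $Z^k$. On this event, for $x\in D_k$,
\[
g_k(x-Z_t)=f_k\big(\lfloor x/R_k\rfloor-Z^k_{r_kt}\big).
\]
Now apply (\ref{block}).
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

We may assume that $W(k)\geq k$. Choose $\theta,\rho\in(0,1)$ with $(1+\theta)^{-1}-\rho\geq1/A$.

\subsubsection{The measure}

Let $\nu_0=\frac12(\delta_1+\delta_{-1})$, $v_0=R_0=1$ and $r_0=\rho/2$. For $k\geq1$ we choose $R_k$ inductively and set
\[
r_k=\frac{4t_k}{(\eps_kR_k)^2}\sum_{i<k}r_iR_i^2v_i .
\]
We take $R_k$ to be a multiple of $4^k$ so large that
\begin{gather*}
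r_k\leq\rho2^{-k-1},\qquad r_kt_i/r_i\leq2^{-k-2}\quad(1\leq i<k),\\
r_k\sum_j\nu_k(j)W(R_k|j|)\leq2^{-k}.
\end{gather*}
The last condition can be met because $\nu_k$ has finite support and $W(k)=o(k^2)$. Let
\[
\nu=\sum_{k\geq0}r_k\sum_j\nu_k(j)\delta_{R_kj},\qquad\mu=\nu+(1-\nu(\Z))\delta_0 .
\]
Then $\nu(\Z)\leq\rho$, and $\mu$ has the stated moment and zero mean.

Put $\psi=\psi^\nu=\sum_kr_k\psi^{\nu_k}(R_k\,\cdot)$. We have $\hat\mu=1-\psi$, $\psi\in\Gamma_\theta$ and $|\psi|\leq2\rho$. Hence
\[
1-|\hat\mu|\geq\tfrac12\big(1-|\hat\mu|^2\big)=\re\psi-\tfrac12|\psi|^2\geq\Big(\frac1{1+\theta}-\rho\Big)|\psi|\geq\frac{|1-\hat\mu|}{A}.
\]
Moreover $|\psi(\xi)|\geq r_0(1-\cos\xi)$. So $\mu\in\mathfrak{B}^A$.

\subsubsection{Failure of the weak type inequality}

Fix $k\geq1$. Lemma \ref{split} applies to $Z^\nu$, with $Y'$ formed by the terms of index $i<k$ and $Y''$ by those of index $i>k$. Since
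\[
P_t^\nu g_k=e^{-t}\sum_{n\geq0}\frac{t^n}{n!}\,\mu^n\ast g_k,
\]
we get $\sup_n\mu^n\ast g_k>1/2$ on $D_k\cap\Z$. By periodicity, there is an integer $N$ such that
\[
\sup_n\sum_{|j|\leq N}\mu^n(j)g_k(x-j)>1/2,\qquad x\in D_k\cap\Z .
\]
Let $H\geq2N/\eps_k$ be a multiple of $M_kR_k$, and let $\tilde g_k=g_k1_{[0,H)}$. Then $|\tilde g_k|_{l_1}=\eps_kH$, while
\begin{equation}\label{fin}
\#\Big\{x\in\Z\cap[N,H-N):\sup_n\sum_{|j|\leq N}\mu^n(j)\tilde g_k(x-j)>\tfrac12\Big\}\geq(1-4\eps_k)H .
\end{equation}
Letting $k\to\infty$ proves (i).

\subsubsection{Divergence}

By the Rokhlin lemma, there is $\Omega_k\subset\Omega$ such that the sets $\tau^x\Omega_k$, $0\leq x<H$, are disjoint and their union has measure at least $1-\eps_k$. Let $F_k=\tilde g_k(x)$ on $\tau^x\Omega_k$, and $F_k=0$ elsewhere. Then $|F_k|_{L_1}\leq\eps_k$. By (\ref{fin}), $\sup_nT_\mu^nF_k>1/2$ outside a set of measure at most $5\eps_k$.

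The function $F=\sum_kkF_k$ is integrable, and $\sup_nT_\mu^nF=\infty$ a.e.\ by the Borel--Cantelli lemma. Each $T_\mu^nF$ is finite a.e., so (ii) follows. \qed

\subsection{Proof of Theorem \ref{t2}}

Now we put $r_k=R_k^{-\sigma}$ and choose $R_k$, $k\geq1$, inductively so small that
\begin{gather*}
R_k\max\big(M_k,\ N_k+1,\ \max\{|j|:\nu_k(j)>0\}\big)\leq1,\qquad R_k^{1/k}v_k\leq2^{-k},\\
t_k/r_k\leq1/k,\qquad(t_k/r_k)\sum_{1\leq i<k}r_i\leq1/4,\\
R_k^{2-\sigma}v_k\,t_i/r_i\leq2^{-k-2}(\eps_iR_i)^2\quad(1\leq i<k).
\end{gather*}
The series $Z_t=\sum_{k\geq1}R_kZ^k_{r_kt}$ of independent centered terms converges in $L_2$. It defines a L\'evy process with symbol $\sum_kr_k\psi^{\nu_k}(R_k\,\cdot)\in\Gamma_\theta$. Its L\'evy measure $\nu$ is carried by $[-1,1]$, and
\[
\int|y|^sd\nu=\sum_kR_k^{s-\sigma}\sum_j|j|^s\nu_k(j).
\]
For $s=\sigma$ every term is at least $1$. For $\sigma<s\leq2$ the $k$-th term is at most $2^{-k}$ when $k$ is large. So $\nu$ has the stated index.

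Lemma \ref{split} applies with $Y'$ formed by the terms $i>k$ and $Y''$ by the terms $i<k$. The function $g=\sum_kkg_k1_{[-k-1,k+1]}$ is integrable, and
\[
\max_{t\in\mathcal{T}_k/r_k}\E g(x-Z_t)>k/2,\qquad x\in D_k\cap[-k,k].
\]
The set $[-k,k]\setminus D_k$ has measure at most $3\eps_k(2k+1)$. Enumerate $\bigcup_k\mathcal{T}_k/r_k$ as a sequence $s_n$. It tends to $0$, and the Borel--Cantelli lemma finishes the proof. \qed

\section{Proof of Theorem \ref{t3}}

In this section $\mu\in\mathfrak{B}^A$ satisfies \textbf{S}, and $c,C$ are positive constants that depend only on $\mu$. The function $h$ is positive and nonincreasing, it is constant on $(0,1]$, and $h(2R)\geq h(R)/4$.

\subsection{Auxiliary results}

\begin{lemma}\label{sym}
For $0<|\xi|\leq\pi$ and $R\geq1$,
\begin{gather*}
1-|\hat\mu(\xi)|\geq c\,h(1/|\xi|),\\
\Big|\sum_{|k|\leq R}k\mu(k)\Big|\leq CRh(R),\qquad\sum_{|k|>R}|k/R|^{\beta/2}\mu(k)\leq Ch(R).
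\end{gather*}
\end{lemma}

\begin{proof}
Fix $\lambda\geq1$ with $C_0\lambda^{-\beta}\leq1/2$. For $R\geq1$,
\[
\tfrac12h(R)\leq h(R)-h(\lambda R)\leq R^{-2}\sum_{|k|\leq\lambda R}k^2\mu(k).
\]
If $|\xi|\leq1/\lambda$, take $\lambda R=1/|\xi|$. Since $1-\cos s\geq s^2/3$ for $|s|\leq1$, we get $\re(1-\hat\mu(\xi))\geq c\,h(1/|\xi|)$. By (\ref{bar}), the first estimate follows for these $\xi$. For $1/\lambda\leq|\xi|\leq\pi$ it holds by compactness.

By (\ref{bar}), $|1-\hat\mu(1/R)|\leq A\re(1-\hat\mu(1/R))\leq2Ah(R)$. Take the imaginary part and use $|\sin s-s1_{|s|\leq1}|\leq\min(1,s^2)$. This gives the second estimate.

The third sum is at most $\sum_{j\geq0}2^{(j+1)\beta/2}h(2^jR)$, and \textbf{S} bounds it by $Ch(R)$.
\end{proof}

\begin{lemma}\label{ker}
Let $R\geq1$ and $h(R)\leq1/16$. There is $\Phi_R\geq0$ on $\Z$ with
\begin{equation}\label{Phi}
\sum_x\big(1+|x/R|^{\beta/2}\big)\Phi_R(x)\leq C
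\end{equation}
and the following property. Whenever $1\leq nh(R)\leq4$, we can write $\mu^n=K_n+K_n'$ with $K_n,K_n'\geq0$, $|K_n'|_{l_1}\leq2^{-n}$ and
\[
K_n(x)+R\,|K_n(x)-K_n(x-1)|\leq\Phi_R(x),\qquad x\in\Z .
\]
\end{lemma}

\begin{proof}
Write $h=h(R)$. Split $\mu=\mu_0+\mu_1$, where $\mu_0$ is the restriction of $\mu$ to $|k|\leq R$. Let
\[
K_n=\sum_{j\leq n/2}\binom nj\,\mu_0^{n-j}\ast\mu_1^j .
\]
Since $\mu_1(\Z)\leq h$, the remaining terms of the binomial expansion have mass at most $2^nh^{n/2}\leq2^{-n}$.

Let $n/2\leq m\leq n$. As $n\geq16$, we have $m-2\geq n/4$. By Lemma \ref{sym},
\[
|\hat\mu_0(\xi)|\leq\min\big(1,\,e^{h-c\,h(1/|\xi|)}\big).
\]
By \textbf{S}, $h(1/|\xi|)\geq c|R\xi|^\beta h$ for $1/R\leq|\xi|\leq\pi$. Therefore
\[
|\hat\mu_0(\xi)|^{m-2}\leq Ce^{-c|R\xi|^\beta},\qquad|\xi|\leq\pi .
\]
Moreover $|\hat\mu_0''|\leq R^2h$. With Lemma \ref{sym}, this gives $|\hat\mu_0'(\xi)|\leq CRh(1+R|\xi|)$. Since $mh\leq4$, each of the functions $\hat\mu_0^m$ and $R(1-e^{-i\xi})\hat\mu_0^m$ has its $l$-th derivative bounded by
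\[
CR^l(1+R|\xi|)^3e^{-c|R\xi|^\beta},\qquad l=0,1,2 .
\]
Fourier inversion and two integrations by parts give
\[
\mu_0^m(x)+R\,|\mu_0^m(x)-\mu_0^m(x-1)|\leq\varphi_R(x):=\frac{C}{R\,(1+x^2/R^2)} .
\]
Because $\binom nj\leq(4/h)^j/j!$, we can take
\[
\Phi_R=\varphi_R\ast\sum_{j\geq0}\frac{(4/h)^j}{j!}\,\mu_1^j .
\]
The weight $1+|x/R|^{\beta/2}$ is submultiplicative. The weighted sum of $\varphi_R$ is at most $C$, and by Lemma \ref{sym} that of $\mu_1$ is at most $Ch$. This proves (\ref{Phi}).
\end{proof}

\subsection{The H\"ormander condition and end of the proof}

Choose $j_0\geq0$ with $h(2^{j_0})\leq1/16$, and let $n_0=1/h(2^{j_0})$. Each integer $n\geq n_0$ lies in exactly one of the sets
\[
\mathcal{N}_j=\{n:1/h(2^j)\leq n<1/h(2^{j+1})\},\qquad j\geq j_0 .
\]
For $n\in\mathcal{N}_j$, take $K_n$ from Lemma \ref{ker} with $R=2^j$. For $y\neq0$, the difference estimate and the moment bound (\ref{Phi}) give
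\[
\sum_{|x|\geq2|y|}\ \sup_{n\in\mathcal{N}_j}|K_n(x-y)-K_n(x)|\leq C\min\Big(\frac{|y|}{2^j},\Big(\frac{2^j}{|y|}\Big)^{\beta/2}\Big).
\]
The sum over $j$ is bounded uniformly in $y$. By Lemma \ref{zo} in the Appendix, $f\mapsto\sup_{n\geq n_0}|K_n\ast f|$ is of weak type $(1,1)$. The remaining kernels are dominated by $\sum_{n<n_0}\mu^n+\sum_{n\geq n_0}K_n'$, which belongs to $l_1$. This proves (\ref{weak}).

By the transference principle of Calder\'on \cite{ca}, (\ref{weak}) implies the same weak type inequality for $\sup_n|T_\mu^nF|$ on $L_1(\Omega)$. By \cite{bjr}, $T_\mu^nF$ converges a.e.\ for $F$ in the dense subspace $L_2(\Omega)$. Hence it converges a.e.\ for all $F\in L_1(\Omega)$. \qed

\section{Appendix}

We recall the discrete form of a lemma of Zo \cite{zo}.

\begin{lemma}\label{zo}
Let $K_n\geq0$ be functions on $\Z$ with $|K_n|_{l_1}\leq1$ and
\[
\sum_{|x|\geq2|y|}\sup_n|K_n(x-y)-K_n(x)|\leq b,\qquad y\in\Z .
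\]
Then $\#\{\sup_n|K_n\ast f|>3\lambda\}\leq(4+2b)|f|_{l_1}/\lambda$ for all $f\in l_1$ and $\lambda>0$.
\end{lemma}

\begin{proof}
Let $I$ run over the maximal dyadic intervals on which the average of $|f|$ exceeds $\lambda$. Then $\sum_I|I|\leq|f|_{l_1}/\lambda$. Write $f=g+\sum_If_I$, where $|g|\leq2\lambda$, each $f_I$ is supported in $I$ and has zero sum, and $\sum_I|f_I|_{l_1}\leq2|f|_{l_1}$. We have $|K_n\ast g|\leq2\lambda$.

Fix a point $c_I\in I$. By the hypothesis and the cancellation of $f_I$,
\[
\sum_{|x-c_I|\geq2|I|}\sup_n|K_n\ast f_I(x)|\leq b\,|f_I|_{l_1}.
\]
The sets $\{|x-c_I|<2|I|\}$ have at most $4|f|_{l_1}/\lambda$ points in total. The Chebyshev inequality on the complement of their union gives the claim.
\end{proof}

\end{document}
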